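\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mbox{\bf dist}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb E}}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Tight Lower Bounds for Vertex-Label Distance Oracles without the Girth Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let each of the $n$ vertices of an undirected graph carry one of $\ell$ labels. A vertex-label distance oracle estimates the distance from a given vertex to the nearest vertex with a given label. With size $O(kn\ell^{1/k})$, the best known stretch is $4k-5$ for query time $O(k)$ [Chechik, 2012], and $2k-1$ for query time about $\ell^{1/k}$ [Neiman and Spector, 2026]. We prove lower bounds that match both results for every $k$, without assuming the Erd\H{o}s girth conjecture.

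First, for $2^k<\ell\le n^{2/3}$, stretch below $2k+1$ requires $\Omega(n\ell^{1/k})$ bits for any oracle and $\Omega(n\ell^{1/k})$ edges for any vertex-label spanner.

Second, we show that the loss of a factor two in the fast oracles is inherent in two broad models, each of which contains Chechik's oracle. In both, when $n$ is a large enough polynomial in $\ell$, stretch below $4k-1$ requires size $n\ell^{1/k-\epsilon}$. In one of them we determine the whole tradeoff between stretch, size, and the amount of data read at the query vertex. For unrestricted oracles with polylogarithmic query time, the same bound follows from a conjecture, stated here, on a structured form of set disjointness.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph on $n$ vertices, each carrying one of at most $\ell$ labels, and let $\dist(v,\lambda)$ be the distance from the vertex $v$ to the nearest vertex labeled $\lambda$. A \emph{vertex-label distance oracle} of stretch $\alpha$ answers the query $(v,\lambda)$ with a value between $\dist(v,\lambda)$ and $\alpha\cdot\dist(v,\lambda)$. A \emph{vertex-label spanner} of stretch $\alpha$ is a subgraph in which these distances grow by a factor of at most $\alpha$.

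For distances between pairs of vertices, Thorup and Zwick \cite{TZ05} obtained stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. Their matching lower bound assumes the girth conjecture of Erd\H{o}s \cite{Er64}, which asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and girth at least $2k+2$. The conjecture is known only for $k=1,2,3,5$. For large $k$, the graphs of Lazebnik, Ustimenko and Woldar \cite{LUW95} attain about $2/3$ of the exponent $1/k$, and a recent construction attains about $4/5$ of it (see \cite{KR26}).

The labeled problem is due to Hermelin, Levy, Weimann and Yuster \cite{HLWY11}. Chechik \cite{Ch12} gave an oracle with stretch $4k-5$, size $O(kn\ell^{1/k})$ and query time $O(k)$, by the one-sided testing used in compact routing \cite{TZ01}. She also introduced vertex-label spanners, and named stretch $2k-1$ with $O(n\ell^{1/k})$ edges as the ideal tradeoff for them. Probst \cite{Pr18} lowered the query time to $O(\log k)$ and proved a doubly logarithmic lower bound on it. Neiman and Spector \cite{NS26} reached stretch $2k-1$, which they call the conjectured optimum, with the same size and query time $O(\ell^{1/k}\log n)$.

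This leaves two questions. Is the size $n\ell^{1/k}$ necessary for stretch $2k-1$? Disjoint copies of a dense high-girth graph on $\ell$ vertices show that it is, but only under the girth conjecture. And can stretch $2k-1$ be combined with fast queries, as it can for pairs of vertices?

We answer the first question unconditionally. All our lower bounds hold for unweighted graphs.

\begin{theorem}\label{thm:any}
Let $k\ge2$ and $2^k<\ell\le n^{2/3}$. There is an $n$-vertex graph with at most $\ell$ labels and at least $n\ell^{1/k}/8$ edges, in which the deletion of any edge raises some vertex-label distance from $1$ to at least $2k+1$. Consequently, stretch below $2k+1$ requires $n\ell^{1/k}/8$ edges for vertex-label spanners, and $\Omega(n\ell^{1/k})$ bits for vertex-label oracles with any query time.
\end{theorem}

Thus the oracle of \cite{NS26} has optimal size up to a factor of $k$ times the word length, and the ideal spanner tradeoff of \cite{Ch12} cannot be beaten.

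Our answer to the second question is negative in two incomparable models. A \emph{one-way oracle} stores a bit string for each vertex, its \emph{sketch}, and a bit string for each label, its \emph{table}. The answer to $(v,\lambda)$ is an arbitrary function of $v$, $\lambda$, the sketch of $v$ and the table of $\lambda$. The oracles of \cite{Ch12,Pr18} are one-way, with sketches of $O(k)$ words that hold the pivots of $v$. The stretch-$(2k-1)$ oracle of \cite{NS26} is one-way, with the whole bunch of $v$ as its sketch.

\begin{theorem}\label{thm:oneway}
Fix $k\ge2$ and $0\le\tau<1/k$. Put $a=\lfloor k/2\rfloor+1$, $b=k-a$ and $\sigma=(1-b\tau)/a$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is a $C$ such that, for all large $\ell$ and all $n\ge\ell^C$, a one-way oracle with stretch below $2k+1$ and average sketch length at most $\ell^\tau$ bits needs tables of total length at least $n\ell^{\sigma-\epsilon}$ bits.
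\item[(ii)] There is a one-way oracle for weighted graphs with stretch $2k-1$, sketches of expected length $O(k\ell^\tau)$ words, and tables of expected total length $O(kn\ell^\sigma)$ words.
\end{enumerate}
\end{theorem}

Part (ii) is a routine variant of \cite{TZ05,NS26}, included to show that part (i) is tight. With $2k-1$ in place of $k$ and $\tau$ near $0$, part (i) says that short sketches and stretch below $4k-1$ force size $n\ell^{1/k-\epsilon}$. It also says that for $k\ge3$ the sketches of \cite{NS26} cannot be shortened by any power of $\ell$ at their size and stretch. The lower bounds in Theorems \ref{thm:any} and \ref{thm:oneway} allow randomized oracles that answer each query correctly with probability $2/3$, with sizes measured in expectation.

The second model allows shared memory, addressed jointly by $v$ and $\lambda$. A \emph{lookup oracle with budget $t$} stores a $t$-bit sketch for every vertex and every label, and one dictionary of keys with $t$-bit values. A query computes at most $t$ keys from $v$, $\lambda$ and their sketches. Each key found in the dictionary yields an estimate, which is a function of the query, the two sketches, the key and its value, and which must be at least $\dist(v,\lambda)$. The smallest estimate is returned. Keys and values are otherwise arbitrary. Chechik's oracle fits this model with $t=O(k\log n)$, once it returns the best of its candidates. The model is in the spirit of the pivot-based oracles for pairs of vertices, for which Kadria and Roditty \cite{KR26} prove tight bounds under a girth conjecture.

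\begin{theorem}\label{thm:lookup}
For every $k\ge2$ and $\epsilon>0$ there are $\gamma>0$ and $C$ such that, for all large $\ell$ and all $n\ge\ell^C$, a lookup oracle with budget at most $\ell^\gamma$ and stretch below $4k-1$ needs at least $n\ell^{1/k-\epsilon}$ dictionary entries.
\end{theorem}

Hence in both models Chechik's tradeoff is optimal at every stretch. Throughout the range $4k-5\le\alpha<4k-1$ the right size exponent is $1/k$, and for $k\ge3$ any stretch below $4k-5$ raises it to at least $1/(k-1)$.

For unrestricted oracles we give a reduction. In the problem $\mathrm{Inc}(N,r,R)$, where $r$ is a prime power, one preprocesses point sets $X_1,\dots,X_N\subseteq\F_r^2$. A query $(i,f)$, with $f\in\F_r[u]$ of degree at most $R$, asks whether the curve $y=f(u)$ meets $X_i$. Tabulating all the answers takes $Nr^{R+1}$ bits.

\begin{theorem}\label{thm:general}
Fix $k\ge2$ and $0<\epsilon\le1/k$. Suppose that some vertex-label oracle has stretch below $4k-1$, size $O(n\ell^{1/k-\epsilon})$ words and polylogarithmic query time. Then for every integer $R\ge4/\epsilon$ there is a $C$ such that $\mathrm{Inc}(N,r,R)$, for all $r$ and all $N\ge r^C$, has a cell-probe structure with $O(Nr^{(1-\epsilon)R})$ words and polylogarithmically many probes.
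\end{theorem}

We conjecture that such structures do not exist (Subsection \ref{sec:general}). The conjecture is new, and we do not know how to derive it from the usual set-intersection conjecture \cite{PR14}. So the second question is not settled unconditionally for unrestricted oracles. In the known cell-probe bounds for distance oracles, the exponent decays with the number of probes \cite{SVY09}. Our theorems also need $\ell$ to be polynomially smaller than $n$, and the constants $C$ are large. Some restriction is to be expected, since Theorem \ref{thm:any} with $\ell=n$ is the girth conjecture.

The main idea is as follows. The girth conjecture asks for a graph that looks like a tree from \emph{every} vertex, up to the largest radius that its size permits. We need a system of permutations of about $\ell$ states that looks like a tree from \emph{one} state. Our graph is a coset graph of the group that the permutations generate, and its labels are states. Each label sees its own copy of the small system, and appears exactly where it is mapped to the good state. The price is a larger $n$, which does not affect the ratio $\ell^{1/k}$ between the size and the number of vertices.

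The system in Section \ref{sec:any} is a version of Ustimenko's graphs $A(k,q)$, in which no short cycle passes through the origin \cite{Us22}, and its coset graph has the parameters of the graphs of \cite{LUW95}. What we add there is the labeling. The other theorems need graphs with very unequal degrees on the two sides, and for these we build a new system from field norms. (Norms are used in a different way in \cite{KRS96}.)

The paper proceeds as follows. Section \ref{sec:any} proves Theorem \ref{thm:any}. Section \ref{sec:unbalanced} constructs the unbalanced graphs. Section \ref{sec:oneway} proves Theorem \ref{thm:oneway}, and Section \ref{sec:lookup} proves Theorems \ref{thm:lookup} and \ref{thm:general}. We allow infinite distances. For fixed $k$ this is immaterial, as one can join every vertex to a new hub by a path of length $2k$.

\section{Lower Bounds for Arbitrary Query Time}\label{sec:any}

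This section proves Theorem \ref{thm:any}. Subsection \ref{sec:graph} defines the graph, Subsection \ref{sec:analysis} bounds its distances and its size, and Subsection \ref{sec:any-bounds} derives the lower bounds.

\subsection{The Graph}\label{sec:graph}

Let $q$ be a prime power. A \emph{state} is a vector $(z_0,\dots,z_k)\in\F_q^{k+1}$ with $z_k=1$, so there are $q^k$ states. Let $o=(0,\dots,0,1)$. For a \emph{type} $j\in\{0,1\}$ and $\alpha\in\F_q$, let $\varphi_{j,\alpha}$ be the map on states that performs
$$z_i\gets z_i+\alpha z_{i+1}\qquad\text{for all } i<k \text{ with } i\equiv j \pmod 2 .$$
The coordinates that are read are not written, so $\varphi_{j,\alpha}\varphi_{j,\beta}=\varphi_{j,\alpha+\beta}$. Since $k\ge2$, the sets $U_j=\{\varphi_{j,\alpha}\mid\alpha\in\F_q\}$ are groups of order $q$. They change different coordinates, so $U_0\cap U_1$ is trivial. Let $\Gamma$ be the group they generate.

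The vertices of our graph $H$ are the cosets $U_0g$ and $U_1g$ for $g\in\Gamma$. Each $g\in\Gamma$ is an edge, which joins $U_0g$ to $U_1g$. Thus $H$ is simple, bipartite and $q$-regular.

Let $j^*=k\bmod 2$. The maps in $U_{j^*}$ never read $z_k$, and hence fix $o$. Give the vertex $U_{j^*}g$ the label $g^{-1}(o)$, which does not depend on the representative $g$. All vertices of the other type get one additional dummy label.

\subsection{Distances and Size}\label{sec:analysis}

\begin{lemma}\label{lem:sep}
Let $\lambda$ be a state. A non-backtracking walk of positive length in $H$ that starts and ends at vertices labeled $\lambda$ has at least $2k+2$ edges.
\end{lemma}
\Proof
Both ends have type $j^*$, so the walk has an even number of edges, $g_1,\dots,g_{2h}$. Put $P_i=g_i(\lambda)$. Then $P_1=P_{2h}=o$. The vertex between $g_i$ and $g_{i+1}$ has type $j=(k-i)\bmod 2$, so $P_{i+1}=\varphi_{j,\alpha}(P_i)$ for some $\alpha\neq0$.

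Call the least index of a nonzero coordinate of a state its \emph{front}. We claim that $P_i$ has front $k+1-i$ for $i\le\min\{2h,k+1\}$. This holds for $i=1$. If it holds for some $i\le k$, then the next move sets $z_{k-i}$ to $\alpha z_{k-i+1}\ne0$ and leaves the earlier coordinates zero. This proves the claim.

Suppose that $h\le k$. Then $P_{h+1}$ has front $k-h$. But $g_{h+1}$ is the $h$-th edge of the reversed walk, so $P_{h+1}$ also has front $k+1-h$, a contradiction.
\QED

\begin{lemma}\label{lem:size}
$H$ has at most $q^{3k/2}$ vertices.
\end{lemma}
\Proof
Let $M_{j,\alpha}$ be the infinite matrix, indexed from $0$, with ones on the diagonal, the entry $\alpha$ at $(i,i+1)$ for all $i\equiv j\pmod 2$, and zeros elsewhere. Any product $M$ of these matrices is upper unitriangular and satisfies $M_{i+2,i'+2}=M_{i,i'}$. The corresponding element of $\Gamma$ is given by the top left $(k+1)\times(k+1)$ corner of $M$. It is therefore determined by the entries of rows $0$ and $1$ in the columns up to $k$.

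Associate with $M$ the $2\times2$ matrix over $\F_q[x]$ with entries $f_{ii'}=\sum_h M_{i,2h+i'}x^h$, for $i,i'\in\{0,1\}$. This association is multiplicative, since $M$ is block Toeplitz. It sends the generators to
$\bigl(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}1&0\\ \alpha x&1\end{smallmatrix}\bigr)$.
Hence $f_{00}f_{11}-f_{01}f_{10}=1$. As $f_{00}(0)=1$, the coefficient of $x^h$ in $f_{11}$ is determined by the coefficients of the other three entries up to $x^h$.

So the corner is determined by $k$ entries of row $0$ and the $\lfloor k/2\rfloor$ entries $M_{1,2},M_{1,4},\dots$ of row $1$. Thus $|\Gamma|\le q^{3k/2}$, and $H$ has $2|\Gamma|/q\le q^{3k/2}$ vertices.
\QED

\subsection{The Lower Bounds}\label{sec:any-bounds}

For oracles we use a standard encoding argument, as in \cite{TZ05}.

\begin{lemma}\label{lem:encode}
Let $\xi$ be uniform on $\{0,1\}^M$ and let $\rho$ be an independent random string. Let $Z$ be a list of $J$ bit strings computed from $\xi$ and $\rho$. If each bit of $\xi$ can be guessed from $Z$ and $\rho$ with probability at least $2/3$, then the expected total length of the strings is at least $(M/13-J)/2$.
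\end{lemma}
\Proof
A string of length $m$ has a self-delimiting encoding of length $2m+1$. So twice the expected total length, plus $J$, is at least the entropy of $Z$ given $\rho$, and hence at least $I(\xi;Z\mid\rho)$. By Fano's inequality this is at least $(1-h_2(1/3))M\ge M/13$, where $h_2$ is the binary entropy function.
\QED

\noindent{\bf Proof of Theorem \ref{thm:any}:}
Let $q$ be the largest power of two with $q^k<\ell$. Then $q\ge2$ and $q\ge\ell^{1/k}/2$. The graph $H$ has at most $\ell$ labels and, by Lemma \ref{lem:size}, at most $n$ vertices. Take as many disjoint copies of $H$ as fit, all with the same labels, and add isolated vertices with the dummy label. The copies cover at least $n/2$ vertices, so there are at least $nq/4\ge n\ell^{1/k}/8$ edges.

Consider an edge $\{v,u\}$, where $u$ has type $j^*$ and label $\lambda$. A path from $v$ to a $\lambda$-labeled vertex that avoids this edge becomes a non-backtracking walk when $u$ is put in front of it. By Lemma \ref{lem:sep}, the path has length at least $2k+1$. So in every subgraph, $\dist(v,\lambda)$ is $1$ if the edge is present and at least $2k+1$ if it is absent.

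A spanner with stretch below $2k+1$ must therefore keep every edge. An oracle with such stretch, built for a uniformly random subgraph, reveals for each edge whether it is present. Lemma \ref{lem:encode} with $J=1$ completes the proof.
\QED

\section{Unbalanced Graphs}\label{sec:unbalanced}

We now generalize the construction so that the query vertices have a small degree $T$, while their neighbors have a large degree $\Delta$. There will be $T$ types of moves instead of two.

In Section \ref{sec:any}, the parity of the front recorded the type of the last move. Here we attach to each register $z_i$ a small register $y_i$ that records the type. A move of any other type detects a discrepancy in $y_i$, and uses it to write into the next register. The discrepancy is never zero, because the norm of a nonzero field element is never zero.

\subsection{The Graph}

Fix $k\ge2$, and let $a=\lfloor k/2\rfloor+1$ and $b=k-a$. Note that $a\ge2$ and $b\le a-1\le b+1$. Fix positive integers $d$ and $d_1\le d_2$, and let $r$ be a prime power. Let $F=\F_r$, and let $K$ and $L$ be its extensions of sizes $T=r^{d_1}$ and $\Delta=r^{d_2}$. Choose an $F$-linear injection $\iota:K\to L$. Let $\Nm:L\to F\subseteq K$ be the field norm. It is a polynomial of degree $d_2$ in the coordinates over $F$, and it vanishes only at $0$.

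The \emph{types} are the elements $j\in K$. Let $W=F^d$. For each type $j$ we are given an $F$-affine map $\theta_j:W\to K$ that is not identically zero. These maps will be chosen in the applications.

A \emph{state} consists of a parameter $w\in W$ and registers $z_1,\dots,z_{a-1}\in L$ and $y_1,\dots,y_b\in K$. Let $o_w$ be the state with parameter $w$ and all registers zero. For a type $j$, define the following functions of the state:
$$e_0^j=\theta_j(w),\qquad e_i^j=y_i-j\cdot\Nm(z_i)\quad(1\le i\le b).$$
For $\alpha\in L$, the move $\varphi_{j,\alpha}$ keeps $w$, performs
$$z_i\gets z_i+\alpha\cdot\iota(e_{i-1}^j)\qquad(1\le i\le a-1),$$
and resets $y_1,\dots,y_b$ so that $e_1^j,\dots,e_b^j$ keep their values. Since all the $e_i^j$ are invariant, $\varphi_{j,\alpha}\varphi_{j,\beta}=\varphi_{j,\alpha+\beta}$. Since $\theta_j$ is not identically zero, $U_j=\{\varphi_{j,\alpha}\mid\alpha\in L\}$ is a group of order $\Delta$. Let $\Gamma$ be the group generated by all the $U_j$.

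The bipartite graph $H$ has the elements $g\in\Gamma$ on one side and the pairs $(j,U_jg)$, which we call \emph{cosets of type $j$}, on the other. Each $g$ is adjacent to $(j,U_jg)$ for every $j$. Thus elements have degree $T$ and cosets have degree $\Delta$.

Define $\lambda_w(g)=g^{-1}(o_w)$, which is a state with parameter $w$. If $\theta_j(w)=0$, then $U_j$ fixes $o_w$, so $\lambda_w$ is constant on $U_jg$. We say that the coset $(j,U_jg)$ \emph{carries} the states $\lambda_w(g)$ for all $w$ with $\theta_j(w)=0$.

\subsection{Distances and Size}

\begin{lemma}\label{lem:usep}
Let $g\in\Gamma$ and $w\in W$. Consider a path in $H$ from $g$ to a coset that carries $\lambda_w(g)$. If its first coset has a type $j$ with $\theta_j(w)\ne0$, then its length is at least $2k+1$.
\end{lemma}
\Proof
The \emph{depth} of a state is the largest $i$ with $z_i\ne0$, or $0$ if there is none. Call a state \emph{$(i,j)$-marked} if $z_i\ne0$, all registers of index above $i$ vanish, and, in case $i\le b$, also $y_i=j\,\Nm(z_i)$.

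We first prove the following claim. Let $P_0=o_w$ and $P_i=\varphi_{j_i,\alpha_i}(P_{i-1})$, where every $\alpha_i$ is nonzero, consecutive types differ, and $\theta_{j_1}(w)\ne0$. Then $P_i$ is $(i,j_i)$-marked for $1\le i\le a-1$.

The proof is by induction on $i$. At $P_{i-1}$ we have $e_{i-1}^{j_i}\ne0$. For $i=1$ this is the assumption. For $i>1$ we have $i-1\le b$, and the value is $(j_{i-1}-j_i)\Nm(z_{i-1})$. Also, all registers of index at least $i$ vanish at $P_{i-1}$, so $e_h^{j_i}=0$ for $i\le h\le b$. The move therefore makes $z_i$ nonzero and leaves $z_h=0$ for $h>i$. As it preserves $e_h^{j_i}=0$, it gives $y_h=j_i\Nm(z_h)$ for $i\le h\le b$. This proves the claim.

Now let $g=g_0,g_1,\dots,g_m$ be the elements on the path, whose length is then $2m+1$. Let $\lambda=\lambda_w(g)$. The first coset does not carry $\lambda$, so $m\ge1$. We have $g_i=\varphi_{j_i,\alpha_i}g_{i-1}$, where $j_i$ is the type of the coset between them. Since a path repeats no vertex, $\alpha_i\ne0$ and consecutive types differ. Put $P_i=g_i(\lambda)$. Then $P_0=o_w$. The last coset contains $g_m$ and carries $\lambda$, so $P_m=o_w$ as well.

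Let $m'\ge1$ be least with $P_{m'}=o_w$. We have $\theta_{j_{m'}}(w)\ne0$. Otherwise $U_{j_{m'}}$ would fix $o_w$, giving $P_{m'-1}=o_w$ and so $m'=1$, contrary to $\theta_{j_1}(w)\neq0$. Hence the claim applies to $P_0,\dots,P_{m'}$ in both directions.

Suppose that $m'\le k-1=(a-1)+b$, and let $i=\lceil m'/2\rceil\le a-1$. Read from the start, $P_i$ has depth $i$. Read from the end, it has depth $m'-i$. So $m'=2i$, and $2i\le2b+1$ gives $i\le b$. Then $P_i$ is both $(i,j_i)$-marked and $(i,j_{i+1})$-marked. Since $\Nm(z_i)\ne0$, this forces $j_i=j_{i+1}$, a contradiction. Hence $m\ge m'\ge k$.
\QED

\begin{lemma}\label{lem:usize}
$|\Gamma|\le r^{C_0}$, where $C_0$ depends only on $k,d,d_1,d_2$.
\end{lemma}
\Proof
Write a state in $D=d+(a-1)d_2+bd_1$ coordinates over $F$. Give weight $1$ to the coordinates of $w$, weight $d_2^{\,i-1}$ to those of $z_i$, and weight $d_2^{\,i}$ to those of $y_i$. Then $e_i^j$ has weighted degree at most $d_2^{\,i}$. So a move replaces each coordinate by a polynomial whose weighted degree is at most the weight of that coordinate. This property is preserved by composition. Every element of $\Gamma$ is thus given by $D$ polynomials in $D$ variables, of degree at most $d_2^{\,k}$. These have a number of coefficients that does not depend on $r$.
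\QED

\subsection{The Labels}

Suppose that every $\theta_j$ has exactly $\nu$ zeros, and that $\mu=\Delta/(\nu T)$ is an integer. Take disjoint copies of $H$ with $N$ element vertices in total, and hence $NT/\Delta$ cosets. For a subset $E$ of their edges, define the labeled graph $G(E)$ as follows. Replace each coset by $\mu\nu$ \emph{twins}, one with the label $(\lambda,c)$ for each state $\lambda$ that the coset carries and each $c\in\{1,\dots,\mu\}$. Join an element to all twins of a coset if the corresponding edge is in $E$. The elements get a dummy label.

\begin{lemma}\label{lem:labeled}
The graph $G(E)$ has $2N$ vertices and at most $\mu|W|\Delta^{a-1}T^b+1$ labels, and neither depends on $E$. For an element $g$, the distance $\dist(g,(\lambda_w(g),c))$ equals $1$ if $E$ contains an edge from $g$ to a coset of a type $j$ with $\theta_j(w)=0$. Otherwise it is at least $2k+1$.
\end{lemma}
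\Proof
The counts and the first case are immediate. In the second case, a path in $G(E)$ from $g$ to the label projects to a walk along $E$ from $g$ to a coset that carries $\lambda_w(g)$. This walk contains a path with the same ends. The first edge of that path lies in $E$, so Lemma \ref{lem:usep} applies.
\QED

To obtain exactly $n\ge2|\Gamma|$ vertices, we take as many copies as fit and add isolated vertices with the dummy label. Then $N\ge n/4$.

\section{One-Way Oracles}\label{sec:oneway}

This section proves Theorem \ref{thm:oneway}. The lower bound is in Subsection \ref{sec:ow-lower} and the matching oracle is in Subsection \ref{sec:ow-upper}.

\subsection{The Lower Bound}\label{sec:ow-lower}

Choose integers $1\le d_1<d_2$ and put $\tau'=d_1/(ad_2+bd_1)$ and $\sigma'=d_2/(ad_2+bd_1)$, so that $a\sigma'+b\tau'=1$. The possible values of $\tau'$ are dense in $(0,1/k)$, so we can arrange that $\tau'>\tau$ and $\sigma'>\sigma-\epsilon$. Let $r$ be the largest power of two with $r^{ad_2+bd_1}<\ell$. Then $T=\Theta(\ell^{\tau'})$ and $\Delta=\Theta(\ell^{\sigma'})$.

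Use the graphs of Section \ref{sec:unbalanced} with $W=K$ and $\theta_j(w)=j-w$. Here $\nu=1$ and $\mu=\Delta/T$, so there are at most $\Delta^aT^b+1\le\ell$ labels. By Lemma \ref{lem:usize} there is a $C\ge1$ such that $n\ge\ell^C$ implies $n\ge2|\Gamma|$.

Let $E$ be a uniformly random subset of the $NT$ edges, and build the oracle for $G(E)$. Fix $c\in\{1,\dots,\mu\}$. By Lemma \ref{lem:labeled}, the answer to the query $(g,(\lambda_j(g),c))$ reveals whether the edge of type $j$ at $g$ lies in $E$. So each of the $NT$ random bits can be recovered from the sketches of the elements together with the tables of the labels $(\cdot,c)$. Let $S_c$ be the expected total length of these tables. Lemma \ref{lem:encode} gives
$$n\ell^\tau+S_c\;\ge\;\tfrac12\bigl(NT/13-N-\ell\bigr).$$
Since $\ell\le n\le4N$ and $\ell^\tau=o(T)$, we get $S_c\ge NT/27$ for large $\ell$.

Different values of $c$ use different tables. Summing over $c$, the expected total length of all tables is at least $N\Delta/27=\Omega(n\ell^{\sigma'})$. For large $\ell$ this exceeds $n\ell^{\sigma-\epsilon}$, and some $E$ attains it. This proves part (i).

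\subsection{A Matching Oracle}\label{sec:ow-upper}

Assume positive edge weights, and let $V$ be the vertex set. Among the levels $0,\dots,k-2$, call $i$ a \emph{vertex level} if $i\ge1$ and $k-i$ is even. There are $b$ vertex levels and $a-1$ other levels. Starting from $A_0=V$, obtain $A_{i+1}$ by sampling each vertex of $A_i$ with probability $\ell^{-\tau}$ if $i$ is a vertex level, and with probability $\ell^{-\sigma}$ otherwise. Then $\E|A_{k-1}|=n\ell^{\sigma-1}$.

Let $p_i(v)$ be a vertex of $A_i$ nearest to $v$. For $i\le k-2$, let $B_i(v)=\{x\in A_i\mid\dist(v,x)<\dist(v,A_{i+1})\}$. As in \cite{TZ05}, $\E|B_i(v)|$ is at most the reciprocal of the sampling probability of level $i$.

The sketch of $v$ lists all the $p_i(v)$, and the sets $B_i(v)$ of the vertex levels, with their distances from $v$. The table of $\lambda$ stores $\dist(x,\lambda)$ for the following vertices $x$:
\begin{itemize}
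\item all of $A_{k-1}$;
\item $p_i(u)$ and all of $B_i(u)$, for every $i$ and every $u$ labeled $\lambda$;
\item every $x$ for which $B_0(x)$ contains a vertex labeled $\lambda$.
\end{itemize}
Since $\tau\le\sigma$, the expected sizes are as claimed. A query returns the minimum of $\dist(v,x)+\dist(x,\lambda)$ over the vertices $x$ that appear in both the sketch and the table.

It remains to bound the stretch. Let $u$ be the $\lambda$-labeled vertex nearest to $v$, at a finite distance $\delta$. Put $x_i=u$ if $k-i$ is even and $x_i=v$ otherwise. Suppose that $\dist(x_i,A_i)\le i\delta$, as is true for $i=0$, and let $i\le k-2$.

If $p_i(x_i)\notin B_i(x_{i+1})$, then $\dist(x_{i+1},A_{i+1})\le(i+1)\delta$, and we pass to $i+1$. If $p_i(x_i)\in B_i(x_{i+1})$, then $p_i(x_i)$ appears in both the sketch and the table, and the answer is at most $(2i+1)\delta$. The one exception is $i=0$ with $x_0=u$, in which case $v=p_0(v)$ appears in both and the answer is exact. If we reach $i=k-1$, then $x_i=v$, and $p_{k-1}(v)$ gives an answer of at most $(2k-1)\delta$. This proves part (ii).

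\section{Lookup Oracles and General Oracles}\label{sec:lookup}

The graphs of Section \ref{sec:oneway} are easy for an oracle that can return to the vertex after seeing the label, because each hard query depends on a single edge. In this section each hard query depends on many edges. Subsection \ref{sec:reduction} embeds the problem Inc in a labeled graph, Subsection \ref{sec:lookup-lb} proves Theorem \ref{thm:lookup}, and Subsection \ref{sec:general} proves Theorem \ref{thm:general}.

\subsection{The Reduction}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Fix $k\ge2$ and $R\ge1$. There is a $C_0$ such that for every prime power $r$ there is an integer $N_0\le r^{C_0}$ with the following property. For every multiple $N$ of $N_0$, an instance of $\mathrm{Inc}(N,r,R)$ can be turned into a graph with $2N$ vertices and at most $r^{(R+4)k}$ labels. Each query $(i,f)$ is mapped, independently of the instance, to a pair $(v_i,\lambda)$. The distance $\dist(v_i,\lambda)$ is $1$ if the curve of $f$ meets $X_i$, and at least $4k-1$ otherwise.
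\end{lemma}
\Proof
Use Section \ref{sec:unbalanced} with $2k-1$ in place of $k$, so that $a=k$ and $b=k-1$. Take $T=r^2$ and $\Delta=r^{R+2}$, and identify the types with the points $(u,y)\in F^2$. Let $W$ be the space of polynomials of degree at most $R$, and put $\theta_{(u,y)}(f)=f(u)-y$. Then $\nu=r^R$ and $\mu=1$. The number of labels is at most $r^{R+1}r^{(R+4)(k-1)}+1\le r^{(R+4)k}$.

Let $N_0=|\Gamma|$, and let $v_1,\dots,v_N$ be the element vertices. Let $E$ contain the edge of type $j$ at $v_i$ exactly when $j\in X_i$. Map $(i,f)$ to the vertex $v_i$ and the label $(\lambda_f(v_i),1)$. Lemmas \ref{lem:usize} and \ref{lem:labeled} complete the proof.
\QED

\subsection{Lookup Oracles}\label{sec:lookup-lb}

A \emph{lookup structure with budget $t$} for $\mathrm{Inc}(N,r,R)$ consists of a header of $5Nt$ bits and a dictionary with $t$-bit values. The query and the header determine at most $t$ keys. Each of these keys that is present either \emph{accepts} or not, as a function of the query, the header, the key and its value. A query must be accepted by some key if and only if it is \emph{positive}, that is, if and only if its curve meets its set.

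\begin{lemma}\label{lem:lookup}
Fix $R\ge1$, let $r$ be a large power of two, and let $t\le r^{1/5}$. On some instance, a lookup structure with budget $t$ has at least $Nr^R/10$ entries.
\end{lemma}

The reason is that curves have small pairwise intersections. The queries that share a key have few popular points, and a short value cannot certify that many of them are hit at unpopular points. To neutralize the header we fix a few coordinates of the input, as is done in \cite{GLMWZ16}.

\medskip
\Proof
Fix $U\subseteq F$ with $|U|=r/8$. We use only instances in which every $X_i$ is the graph of a function $U\to F$. Such an instance assigns a value to each \emph{coordinate} $(i,u)$ with $u\in U$. A \emph{point} $(i,u,y)$ is \emph{present} if $(i,u)$ has the value $y$. View the query $(i,f)$ as the set of the $r/8$ points $(i,u,f(u))$ with $u\in U$. It is positive if it contains a present point.

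Let $s=r^{R+1}$. There are $Ns$ queries, and two distinct queries share at most $R$ points. A point lies in $s/r$ queries, and two points with the same $i$ and different $u$ lie in $s/r^2$ queries. By inclusion--exclusion, every instance has at least $Ns(1/8-1/128)\ge Ns/9$ positive queries.

\emph{Fixing the header.}
Choose the most frequent header, and draw an instance uniformly among those with this header. They form at least a $2^{-5Nt}$ fraction of all instances. Let $I$ be a largest set of coordinates that takes some particular assignment with probability at least $(2/r)^{|I|}$. (The empty set qualifies.) This probability is at most $2^{5Nt}r^{-|I|}$, so $|I|\le5Nt$. From now on, condition on that assignment. Call its $|I|$ present points \emph{fixed}, and call the points whose coordinate is outside $I$ \emph{free}. By the maximality of $I$, for every set $J$ of free points,
\begin{equation}\label{eq:spread}
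\Pr[\text{all points of } J \text{ are present}]\le(2/r)^{|J|}.
\end{equation}

For a key $\kappa$, let $Q_\kappa$ be the set of queries that use it. These sets are now fixed, and $\sum_\kappa|Q_\kappa|\le tNs$. If the dictionary always has at most $S$ entries, then the keys with $|Q_\kappa|<r$ accept at most $Sr$ queries. We show that the other keys accept $o(Ns)$ queries in expectation. This gives $Sr\ge(1/9-o(1))Ns$ and proves the lemma.

\emph{Heavy points.}
Let $|Q_\kappa|\ge r$, and let $\deg(\pi)$ be the number of queries of $Q_\kappa$ that contain the point $\pi$. Counting ordered pairs of queries,
$$\sum_\pi\deg(\pi)^2\le R|Q_\kappa|^2+r|Q_\kappa|\le(R+1)|Q_\kappa|^2 .$$
Call $\pi$ \emph{heavy} for $\kappa$ if $\deg(\pi)>|Q_\kappa|/\sqrt r$, and \emph{light} otherwise. The degrees of the heavy points sum to at most $(R+1)\sqrt r\,|Q_\kappa|$.

Let $Z_\kappa$ be the number of queries of $Q_\kappa$ that contain a fixed point or a present heavy free point. Each fixed point lies in $s/r$ queries, and each query uses at most $t$ keys. Together with (\ref{eq:spread}), this gives
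\begin{equation}\label{eq:heavy}
\E\sum_\kappa Z_\kappa\;\le\;5Nt\cdot\frac sr\cdot t+\frac2r(R+1)\sqrt r\cdot tNs\;=\;o(Ns).
\end{equation}

\emph{Light points.}
Each possible value of $\kappa$ determines the set $Q'\subseteq Q_\kappa$ of queries that it accepts. Call the value \emph{large} if $|Q'|\ge r^{-1/4}|Q_\kappa|$, and consider a large value. For a light free point $\pi$, let $c_\pi$ be $r^{1/4}$ times the fraction of the queries of $Q'$ that contain $\pi$. Then $0\le c_\pi\le1$ and $\sum_\pi c_\pi\le r^{1/4}\cdot r/8$. Let $Y$ be the sum of $c_\pi$ over the present light free points. Using $2^c\le1+c$ for $c\in[0,1]$, expanding the product, and applying (\ref{eq:spread}), we get
$$\E 2^Y\le\prod_\pi(1+2c_\pi/r)\le\exp(r^{1/4}/4).$$
By Markov's inequality, $\Pr[Y\ge r^{1/4}/2]\le\exp(-0.09\,r^{1/4})$. There are $2^t$ values and $t\le r^{1/5}$. So with probability at least $1-r^{-1/4}$, every large value of $\kappa$ has $Y<r^{1/4}/2$.

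Assume this event, and suppose that $\kappa$ is stored with a large value. All queries of $Q'$ are then positive, and fewer than half of them contain a present light free point. The rest are counted by $Z_\kappa$, so $|Q'|\le2Z_\kappa$. Accounting also for values that are not large and for the failure of the event, $\kappa$ accepts at most $2r^{-1/4}|Q_\kappa|+2\E Z_\kappa$ queries in expectation. By (\ref{eq:heavy}), the sum over all keys with $|Q_\kappa|\ge r$ is at most $2tr^{-1/4}Ns+o(Ns)=o(Ns)$.
\QED

\noindent{\bf Proof of Theorem \ref{thm:lookup}:}
Choose $R$ with $R/((R+4)k)>1/k-\epsilon$, and let $\gamma=1/(6(R+4)k)$. Let $r$ be the largest power of two with $r^{(R+4)k}\le\ell$. For large $\ell$, the budget satisfies $t\le\ell^\gamma\le r^{1/5}$. For a suitable $C\ge1$ and all $n\ge\ell^C$, Lemma \ref{lem:reduction} and padding give $n$-vertex graphs with $N\ge n/4$.

A lookup oracle for these graphs with stretch below $4k-1$ is a lookup structure for $\mathrm{Inc}(N,r,R)$. The header consists of the sketches of $v_1,\dots,v_N$ and of all labels, which take $(N+\ell)t\le5Nt$ bits. A key accepts if its estimate is below $4k-1$. No estimate is below the true distance, so only positive queries are accepted. By the stretch bound, every positive query is accepted. Lemma \ref{lem:lookup} gives $\Omega(nr^R)$ entries, which exceeds $n\ell^{1/k-\epsilon}$ for large $\ell$.
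\QED

\subsection{General Oracles}\label{sec:general}

\noindent{\bf Proof of Theorem \ref{thm:general}:}
Let $N\ge r^{C_0}$, and add empty sets to make $N$ a multiple of $N_0$. This at most doubles $N$. Build the oracle for the graph of Lemma \ref{lem:reduction}. The mapping of queries does not depend on the instance, so it costs no probes, and one oracle query answers each query of Inc. The size is $O(Nr^{(R+4)(1-k\epsilon)})$ words. Since $k\ge2$ and $\epsilon R\ge4$, the exponent of $r$ is at most $R+4-2\epsilon R\le(1-\epsilon)R$.
\QED

\begin{conjecture}\label{conj}
For every $\epsilon>0$ there are infinitely many $R$ such that the following holds for all large constants $C$. No cell-probe structure solves $\mathrm{Inc}(N,r,R)$, for all prime powers $r$ and $N=r^C$, with $O(Nr^{(1-\epsilon)R})$ words of $O(\log N)$ bits and polylogarithmically many probes.
\end{conjecture}

The conjecture is a lopsided, structured analogue of the set-intersection conjecture of \cite{PR14}, and Lemma \ref{lem:lookup} proves it for lookup structures. The recent algorithms for set disjointness in \cite{AV26} do not contradict it, since they save only a fixed power of the universe size $r^2$ and use polynomial query time. By Theorem \ref{thm:general}, the conjecture implies that the tradeoff of stretch $4k-5$ and size $n\ell^{1/k}$ is optimal among all vertex-label distance oracles with polylogarithmic query time.

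\end{document}
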